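# A short proof of the one-pass online Bernstein–von Mises theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Choi, Kim and Chae proved a non-asymptotic Bernstein–von Mises theorem for a Gaussian posterior that is updated one observation at a time after a warm start. We give a short deterministic proof from their hypotheses. A single Taylor estimate is used twice: at the batch MAP estimator it proves stability by ordinary induction, and at the maximum likelihood estimator it proves efficiency. No Lyapunov function, exit time or dyadic decomposition is needed. Two of the six original assumptions turn out to be unnecessary, and the bound improves slightly.

## 1. Background and result

### Setting

We follow [1]. Let $\ell_t:\mathbb R^p\to\mathbb R$ be the negative log-likelihood of the $t$-th observation, $\theta_\star$ the true parameter, and $N(\theta_0,\Omega_0^{-1})$ the prior. Let $\theta_t^{\rm ML}$ minimize $\sum_{s\le t}\ell_s$, and let $\theta_t^{\rm MAP}$ minimize
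$$J_t(\theta)=\tfrac12(\theta-\theta_0)^\top\Omega_0(\theta-\theta_0)+\sum_{s\le t}\ell_s(\theta).$$
Write $n$ for the length of the warm start, called $t_0$ in [1]. The algorithm starts from
$$\theta_n=\theta_n^{\rm MAP},\qquad \Omega_n=\nabla^2J_n(\theta_n).$$
For $t>n$ it computes $g_t=\nabla\ell_t(\theta_{t-1})$ and $H_t=\nabla^2\ell_t(\theta_{t-1})$, and sets
$$\Omega_t=\Omega_{t-1}+H_t,\qquad \theta_t=\theta_{t-1}-\Omega_t^{-1}g_t .$$
The goal is to bound the total variation distance $d_V$ between
$$\Pi_t=N(\theta_t,\Omega_t^{-1})\quad\text{and}\quad Q_t=N(\theta_t^{\rm ML},F_t^{-1}),\qquad F_t=\sum_{s\le t}\nabla^2\ell_s(\theta_\star).$$

Unmarked norms are Euclidean or operator norms. Fix $r,x>0$, let $C$ be the universal constant in assumption (A5) of [1], and put
$$\Theta_r=\{\theta:\|\theta-\theta_\star\|\le r\},\qquad d_t=p+x+\log t,\qquad \rho_t=C\sqrt{d_t/t},\qquad q=p\log(p\vee3)+x .$$

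The paper [1] makes six assumptions, (A0)–(A5), whose inequalities hold together on an event $\mathcal E$ of probability at least $1-4e^{-x}$. We use only the following parts, and keep their labels.

**(A0)** Each $\ell_t$ is twice differentiable, and $0\prec\Omega_0\preceq\bar\lambda_0I$.

**(A1)** If $t\ge K_1(p+x)$ and $y_1,\dots,y_t\in\Theta_r$, then $\sum_{s\le t}\nabla^2\ell_s(y_s)\succeq K_2tI$, where $K_2>0$.

**(A2)** On $\Theta_r$ we have $\|\nabla^2\ell_t\|\le L_2$. Whenever $y,y+h\in\Theta_r$, there are a point $\tilde y$ on the segment between them and a number $\phi\in[0,L_1\|h\|]$ such that
$$\ell_t(y+h)=\ell_t(y)+\nabla\ell_t(y)^\top h+\tfrac12h^\top\nabla^2\ell_t(\tilde y)h,\qquad \nabla^2\ell_t(y+h)\preceq(1+\phi)\nabla^2\ell_t(\tilde y).$$

**(A5)** Let $m=\lceil Mq\rceil$, where $M=M(K_{1:5},L_{1:2},r)$ is sufficiently large. Then $n\ge m$, and
$$\|\theta_t^{\rm MAP}-\theta_\star\|\vee\|\theta_t^{\rm ML}-\theta_\star\|\le\rho_t\qquad\text{for all }t\ge m.\tag{1}$$

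Section 4.2 comments on the quantifiers in (A5). Of the two omitted assumptions, (A3) imposes further regularity on the Hessians, with constants $L_3,K_6$. Assumption (A4) bounds two random sums along the trajectory of the algorithm, with constants $K_3,K_4,K_5$.

### What was known

Lee, Choi and Chae [2] proved an online Bernstein–von Mises theorem for variational updates with sufficiently large mini-batches. For one observation per update, the best result I know is the main theorem of [1].

**Theorem A** ([1, Theorem 3.2]). *Under (A0)–(A5) there are constants $M_2(K_6,L_3,\bar\lambda_0)$ and $K(K_{1:5},L_{1:3},\bar\lambda_0,r)$ such that, on $\mathcal E$, for all $t>M_2n$,*
$$d_V(\Pi_t,Q_t)\le K\epsilon_t,\qquad \epsilon_t=\frac{(p\log t+x)\log(t/n)}{\sqrt t}.$$
*Consequently the exact posterior $P_t$ satisfies $d_V(\Pi_t,P_t)\le K\epsilon_t+d_V(Q_t,P_t)$.*

The only proof I know is the original one. It first obtains a convergence rate [1, Theorem 3.1] from a superlinear recursion for
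$$V_t=(\theta_t-\theta_\star)^\top\Omega_t(\theta_t-\theta_\star).$$
That recursion is controlled using (A4), an exit time and a nested induction over dyadic blocks. A separate four-term decomposition then compares $\theta_t$ with $\theta_t^{\rm ML}$. These arguments occupy Appendices B and C of [1].

### What is new

Put $L=5L_1L_2$ and $w_t=2+\log(t/n)$.

**Theorem 1.** *Fix a sample path on which (A0), (A1) and (A2) hold. Suppose that (1) holds for some integer $m\le n$ with*
$$m\ge3\vee K_1(p+x),\qquad 2\rho_m<r,\qquad 20L\rho_m\le K_2.\tag{2}$$
*Then, for every $t\ge n$,*
$$\|\theta_t-\theta_\star\|\le2\rho_t\qquad\text{and}\qquad d_V(\Pi_t,Q_t)\le K_0\,\frac{d_tw_t+\sqrt{md_m}}{\sqrt t},$$
*where $K_0$ depends only on $K_2,L_1,L_2,\bar\lambda_0$.*

**Theorem 1 implies Theorem A.** Take $m=\lceil Mq\rceil$ with $M\ge1$. Since $q\ge p+x\ge1$ and $\log m\le\sqrt m$, we have $\rho_m^2\le C^2(M^{-1}+M^{-1/2})$. So (2) holds once $M$ exceeds a threshold depending only on $K_1,K_2,L_1,L_2,r$, as (A5) allows.

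Let $t\ge3n$ and $D=p\log t+x$. Then $t\ge p\vee3$ and $\log(t/n)\ge1$, so
$$w_t\le3\log(t/n),\qquad d_m\le d_t\le2D,\qquad m\le(M+1)D.$$
This gives the first claim of Theorem A with $M_2=3$ and $K=K_0(6+\sqrt{2M+2})$. The second claim is the triangle inequality. ∎

Thus Theorem A holds without (A3) and (A4), and with an absolute constant $M_2$. In the leading term, $p\log t$ improves to $p+\log t$. The simplification comes from using hypothesis (1) at every step of the stability argument, where [1] uses it only at the initial time.

**Sources of the ideas.** Identity (5) below is the information form of the Kalman recursion, and a version of it appears in [1, Appendix B.2]. Bounding a Newton error by the average of past squared errors is the standard argument for incremental Newton methods on a fixed finite sum; see Rodomanov and Kropotov [3] and especially Kovalev, Mishchenko and Richtárik [4, Lemmas 1 and 2]. We apply it to a growing sum with a moving minimizer. Other online estimators are compared with their batch counterparts in [5, 6].

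No result of these papers is used. Beyond calculus, the proof of Theorem 1 needs only Pinsker's inequality and the formula for the Kullback–Leibler divergence between Gaussians.

## 2. The Hessians are Lipschitz

Assumption (A3) of [1] includes the statement that the Hessians are $L_3$-Lipschitz. A reader willing to assume this, and to let $M$ depend on $L_3$, can take $L=L_3$ and skip this section.

**Lemma 2.** *Under (A0) and (A2), each $\nabla^2\ell_t$ is $L$-Lipschitz on the interior of $\Theta_r$.*

*Proof.* Write $f=\ell_t$ and $\Lambda=L_1L_2$. By (A2),
$$h^\top\nabla^2f(y+h)h\le2\{f(y+h)-f(y)-\nabla f(y)^\top h\}+\Lambda\|h\|^3.\tag{3}$$

Suppose first that $f$ is smooth, and let $T=\nabla^3f(y)$. Expand (3) at $h=0$. The quadratic terms cancel, and the cubic terms give $T[h^3]\le\frac13T[h^3]+\Lambda\|h\|^3$. Applying this to $\pm h$ yields $|T[h^3]|\le\frac32\Lambda\|h\|^3$. For unit vectors $u,v$,
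$$6\,|T[u,v,v]|=\big|T[(u+v)^3]+T[(u-v)^3]-2T[u^3]\big|\le\tfrac32\Lambda(8+8+2)\le6L.$$
So the derivative of $\nabla^2f$ in any unit direction has operator norm at most $L$.

In general, let $f_\varepsilon$ be the convolution of $f$ with a smooth probability density supported in the ball of radius $\varepsilon$ about $0$. Work in the interior of $\Theta_{r-\varepsilon}$. Since $\nabla^2f$ is bounded on $\Theta_r$, dominated convergence lets us differentiate twice under the integral. Averaging (3) over translates shows that $f_\varepsilon$ also satisfies (3). Hence $\nabla^2f_\varepsilon$ is $L$-Lipschitz, and so
$$\|\nabla f_\varepsilon(y+h)-\nabla f_\varepsilon(y)-\nabla f_\varepsilon(z+h)+\nabla f_\varepsilon(z)\|\le L\|y-z\|\,\|h\|.$$
Let $\varepsilon\to0$. Then divide by $\|h\|$ and let $h\to0$ along an arbitrary ray. ∎

## 3. Proof of Theorem 1

We first record an elementary bound. If $t\ge s\ge1$ and $y=\log(t/s)$, then $d_t=d_s+y\le d_s(1+y)$, so
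$$\rho_t^2\le\rho_s^2(1+y)e^{-y}.\tag{4}$$
In particular $\rho_t$ is nonincreasing. Comparing power series gives $(2+y)^2(1+y)\le16e^y$. Hence (4) with $s=n$ also yields $\rho_tw_t\le4\rho_n\le4\rho_m$ for $t\ge n$.

### Step 1. An identity

Let $z_s=\theta_{n\vee(s-1)}$ be the point at which the algorithm expands $\ell_s$. For $t\ge n$ we have $\Omega_t=\Omega_0+\sum_{s\le t}\nabla^2\ell_s(z_s)$ and, for every $u\in\mathbb R^p$,
$$\Omega_t(u-\theta_t)=\Omega_0(u-\theta_0)+\sum_{s\le t}\big\{\nabla\ell_s(z_s)+\nabla^2\ell_s(z_s)(u-z_s)\big\}.\tag{5}$$
Indeed, for $t=n$ this says that $\nabla J_n(\theta_n)=0$. Passing from $t-1$ to $t$ adds $g_t+H_t(u-\theta_{t-1})$ to both sides.

The right side of (5) is $\nabla J_t(u)$ with each $\nabla\ell_s$ replaced by its linearization at $z_s$.

### Step 2. Evaluate at the MAP estimator

We prove by induction on $t\ge n$ that
$$\|z_s-\theta_\star\|\le2\rho_{n\vee(s-1)}\qquad\text{for all }s\le t.$$
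For $t=n$ this follows from (1). Assume it for some $t\ge n$. By (2), the points $z_1,\dots,z_t$ are interior to $\Theta_r$. So (A1) gives $\Omega_t\succeq K_2tI$, and in particular $\theta_t$ is well defined. Also
$$\sum_{s\le t}\|z_s-\theta_\star\|^2\le4C^2d_t\Big(1+\sum_{j=n}^{t-1}\frac1j\Big)\le4t\rho_t^2w_t.\tag{6}$$
If $\|u-\theta_\star\|\le\rho_t$, then (5), Lemma 2 and Taylor's formula give the key estimate
$$\|\nabla J_t(u)-\Omega_t(u-\theta_t)\|\le\frac L2\sum_{s\le t}\|u-z_s\|^2\le L\big(t\rho_t^2+4t\rho_t^2w_t\big)\le5Lt\rho_t^2w_t.\tag{7}$$
By (1) we may take $u=\theta_t^{\rm MAP}$, where $\nabla J_t$ vanishes. Using $\rho_tw_t\le4\rho_m$ and (2),
$$\|\theta_t-\theta_t^{\rm MAP}\|\le\frac{5L\rho_t^2w_t}{K_2}\le\frac{20L\rho_m}{K_2}\,\rho_t\le\rho_t .$$
With (1) this gives $\|\theta_t-\theta_\star\|\le2\rho_t$. Since $z_{t+1}=\theta_t$, the induction is complete. This proves the first claim of the theorem, and shows that (6) and (7) hold for all $t\ge n$.

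### Step 3. Evaluate at the maximum likelihood estimator

From now on, $\lesssim$ hides constants depending only on $K_2,L_1,L_2,\bar\lambda_0$. At $u=\theta_t^{\rm ML}$ we have $\nabla J_t(u)=\Omega_0(u-\theta_0)$, so (7) gives
$$K_2t\,\|\theta_t-\theta_t^{\rm ML}\|\le5LC^2d_tw_t+\|\Omega_0(\theta_t^{\rm ML}-\theta_0)\|.$$
To bound the prior term, subtract the two first-order conditions at time $m$:
$$\|\Omega_0(\theta_m^{\rm MAP}-\theta_0)\|=\Big\|\sum_{s\le m}\{\nabla\ell_s(\theta_m^{\rm ML})-\nabla\ell_s(\theta_m^{\rm MAP})\}\Big\|\le2L_2m\rho_m .$$
Since $\|\theta_t^{\rm ML}-\theta_m^{\rm MAP}\|\le2\rho_m$ and $m\rho_m=C\sqrt{md_m}$, we conclude that
$$\|\theta_t-\theta_t^{\rm ML}\|\lesssim\frac{d_tw_t+\sqrt{md_m}}t.\tag{8}$$
For the precision matrices, Lemma 2, the Cauchy–Schwarz inequality and (6) give
$$\|\Omega_t-F_t\|\le\bar\lambda_0+L\sum_{s\le t}\|z_s-\theta_\star\|\lesssim\sqrt{t\,d_tw_t}.\tag{9}$$

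### Step 4. Compare the Gaussians

Let $\delta=\theta_t-\theta_t^{\rm ML}$. Apply Pinsker's inequality $2d_V(P,Q)^2\le{\rm KL}(P\|Q)$ [7, Lemma 2.5] in both directions and add. The log-determinants in the two Gaussian divergences cancel, leaving
$$8\,d_V(\Pi_t,Q_t)^2\le\delta^\top(\Omega_t+F_t)\delta+\operatorname{tr}\big(\Omega_t^{-1}F_t+F_t^{-1}\Omega_t-2I\big).$$
The trace equals the squared Frobenius norm of $\Omega_t^{-1/2}(\Omega_t-F_t)F_t^{-1/2}$. By (A1) and (A2), both $\Omega_t$ and $F_t$ lie between $K_2tI$ and $(L_2+\bar\lambda_0)tI$. Hence (8) and (9) give
$$d_V(\Pi_t,Q_t)\lesssim\sqrt t\,\|\delta\|+\frac{\sqrt p}{t}\|\Omega_t-F_t\|\lesssim\frac{d_tw_t+\sqrt{md_m}+\sqrt{p\,d_tw_t}}{\sqrt t}.$$
Since $p\le d_tw_t$, the theorem follows. ∎

## 4. Two complements

Neither is needed for the proof above.

### 4.1 The convergence rate theorem

Theorem 3.1 of [1] states that, on $\mathcal E$ and for $t\ge n$,
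$$\theta_t\in\Theta_r,\qquad \|\theta_t-\theta_\star\|\le K\sqrt{(p\log t+x)/t},\qquad V_t\le K(p\log t+x),$$
with $K=K(K_{2:5})$. Theorem 1 contains the first two statements. It also gives, without (A4),
$$V_t\le4C^2(L_2+\bar\lambda_0)(p+x+\log t).$$

This is of smaller order, but its constant involves $L_2$. To recover the dependence $K(K_{2:5})$, we use the two further inputs used in [1]. The first is that $V_n$ is at most a universal multiple of $p+x$. This is the remaining clause of (A5), in the form in which the proof in [1] applies it. The second is (A4). Since the iterates never leave $\Theta_r$, it says that for all $t>n$,
$$\sum_{s=n+1}^t\{\ell_s(\theta_\star)-\ell_s(\theta_{s-1})\}\le K_3x,\qquad \sum_{s=n+1}^tg_s^\top\Omega_s^{-1}g_s\le K_4p\log t+K_5(x+\log t).$$

Put $\Delta=\theta_{s-1}-\theta_\star$. Expanding the update as in [1], and then using Taylor's formula with Lemma 2,
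$$\begin{aligned}
V_s-V_{s-1}&=\Delta^\top H_s\Delta-2g_s^\top\Delta+g_s^\top\Omega_s^{-1}g_s\\
&\le2\{\ell_s(\theta_\star)-\ell_s(\theta_{s-1})\}+\tfrac L3\|\Delta\|^3+g_s^\top\Omega_s^{-1}g_s.
\end{aligned}$$
We already know that $\|\Delta\|\le2\rho_{s-1}$. By (4),
$$\sum_{j\ge n}\rho_j^3\le\rho_n^3\Big(1+n\int_0^\infty(1+y)^2e^{-y/2}\,dy\Big)\le27C^2d_n\rho_n .$$
So, by (2), the cubic terms sum to at most $72C^2d_nL\rho_n\le4C^2K_2d_n$. Therefore
$$V_t\le V_n+4C^2K_2d_n+2K_3x+K_4p\log t+K_5(x+\log t),$$
which is the required bound.

### 4.2 The quantifiers in (A5)

In [1], (A5) says that on a single event, if $t_0\ge\lceil Mq\rceil$, then the batch bounds hold for all $t\ge t_0$. The batch estimators do not depend on $t_0$, so this is (1) with $m=\lceil Mq\rceil$. We have proved Theorem A under this hypothesis for every $n\ge m$.

One could instead read (A5) as asserting the batch bounds only from the particular time $n$ used by the algorithm. Theorem 1 then applies with $m=n$. It still gives Theorem A whenever $n=O(p\log t+x)$, which includes the choice $n=\lceil Mq\rceil$ made in [1, Section 4]. The original proof also needs this upper bound on $n$, when it absorbs the warm-start terms in Step 5 of its comparison of the means [1, Appendix B.2]. For larger $n$, our bound is at most a constant times the alternative rate given in the remark following that step.

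Under this narrower reading, some restriction on $n$ is necessary. Take $p=1$, $Y_t\sim N(\theta,1)$, $\theta_\star=0$, $\Omega_0=1$ and $\theta_0=\sqrt n$. Then, for $t\ge n$,
$$\theta_t^{\rm ML}=\bar Y_t,\qquad \theta_t=\theta_t^{\rm MAP}=\frac{\sqrt n+t\bar Y_t}{t+1}.$$
The assumptions hold with constants independent of $n$:

- (A0)–(A3) hold because the losses are quadratic with Hessian $1$.
- The narrower form of (A5) follows from Gaussian tails and a union bound.
- For (A4), use $g_s^2\le2\theta_{s-1}^2+2Y_s^2$ and Ville's inequality: a nonnegative supermartingale started at $1$ ever exceeds $e^a$ with probability at most $e^{-a}$. Apply it to the likelihood ratio and to $\exp\sum_{s\le t}(Y_s^2/2-1)/(s+1)$.

Fix $x$ and an integer $k\ge2$, put $t=kn$, and let $n\to\infty$. Then $\epsilon_t\to0$, but $\sqrt t\,(\theta_t-\theta_t^{\rm ML})\to k^{-1/2}$, so $d_V(\Pi_t,Q_t)$ stays bounded away from zero. The same example shows that the term $\sqrt{md_m}$ cannot be deleted from Theorem 1.
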